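\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\Der}{\mathbb{D}er}
\newcommand{\db}[1]{\{\!\{#1\}\!\}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title[The differential of a double Lie algebroid]
{The differential of a double Lie algebroid is a Hochschild differential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S. Chemla (\cite{Chemla}) attached a differential to every finitely generated
projective double Lie algebroid and computed the map it induces modulo
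commutators. We give a short proof of both results. The finite rank linear maps
from the base algebra to the algebroid form an associative algebra, and the two
differentials are restrictions of its Hochschild differential and, up to sign,
of its cyclic differential.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal L$ be a Lie--Rinehart algebra (\cite{Rinehart}) over a commutative
algebra. Its anchor and its bracket define a derivation of the algebra of
alternating forms on $\mathcal L$, and this derivation has square zero. The
de Rham, Chevalley--Eilenberg and Poisson complexes all arise in this way.

Over a non commutative algebra $A$, the part of $\mathcal L$ is played by a
double Lie algebroid $\LL$, a notion due to M. Van den Bergh (\cite{VdB2}). The
main theorem of \cite{Chemla} states that, if $\LL$ is a finitely generated
projective bimodule, an explicit formula defines a square zero derivation
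$\underline d_\LL$ of the tensor algebra $T_A(\LL^*)$. A second theorem computes
the induced differential $d_\LL$ modulo graded commutators. Particular cases are
the Karoubi--de Rham complex (\cite{Karoubi}) and the complex of double Poisson
cohomology (\cite{PV}). In \cite{Chemla}, the first theorem is proved by
expanding the square of $\underline d_\LL$ on a one-form into fifteen terms of
$A^{\otimes4}$ and cancelling them. The second is proved by regrouping double
sums over cyclic permutations.

We replace these expansions by one observation. The finite rank linear maps
$u:A\to\LL$ act on $A$ and on $\LL$ by operators $R_u$, and they form an
associative algebra $H$ for the product
$$u*v=R_u\circ v+u\circ R_v .$$
The bracket terms of $\underline d_\LL$ come from the first summand, and all its
anchor terms but one come from the second. The remaining term is the action of
$H$ on $A$. Thus $\underline d_\LL$ is the Hochschild differential of $H$ with
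coefficients in $A$, and its square vanishes in all degrees at once. The same
algebra explains the second theorem: the two sums in the formula for $d_\LL$ are
the two summands of $*$ in Connes' differential. Chemla noticed that cyclic
cohomology appears when $A=k$; we see that the general case has the same form.

Several ingredients are borrowed. Double Lie brackets on a finite dimensional
space $V$ correspond to skew-symmetric Rota--Baxter operators on
$\mathrm{End}(V)$ (\cite{Schedler}, \cite{ORS}, \cite{GK}; see \cite{Gubarev}
for infinite dimension). It is also classical that a Rota--Baxter operator yields
a new associative product (\cite{Aguiar}). Proposition \ref{algebra} adapts these
two facts. M. Fairon and D. Valeri (\cite{FV}) built a complex of $n$-brackets
for any double Poisson algebra and related it to Chemla's formula. The closest
work is that of Z. Xu and C. Bai (\cite{XB}). They obtain the differential of a
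finite dimensional double Lie algebra from a graded Lie bracket, whose Jacobi
identity they verify directly, and then identify its cohomology with the cyclic
cohomology of $\mathrm{End}(V)$ for the new product. What we add is the algebra
$H$ of an algebroid, the Hochschild description of the differential before
commutators are divided out, and the use of this description to prove Chemla's
theorems. No result of these papers is assumed in our proofs.

\medskip
{\bf Convention:}
The ground field $k$ has characteristic $0$, $A$ is a unital associative
$k$-algebra, and $A^\vee=\Hom_k(A,k)$. Unadorned tensor products are over $k$,
and summation signs are omitted in tensors, as in $z=z'\otimes z''$. We put
$z^\circ=z''\otimes z'$, $azb=az'\otimes z''b$ and, for any number of factors,
$$\tau(x_1\otimes\dots\otimes x_m)=x_m\otimes x_1\otimes\dots\otimes x_{m-1}.$$

\section{Definitions and generalities}

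This section only fixes notation; its content is taken from \cite{VdB1},
\cite{VdB2} and \cite{Chemla}.

Let $\LL$ be an $A$-bimodule with two linear maps, the anchor and the bracket:
$$\begin{array}{ll}
\LL\otimes A\to A\otimes A, & D\otimes a\mapsto D(a)=\db{D,a},\\[2pt]
\LL\otimes\LL\to(\LL\otimes A)\oplus(A\otimes\LL),\quad &
D\otimes\Delta\mapsto\db{D,\Delta}=\db{D,\Delta}_l+\db{D,\Delta}_r .
\end{array}$$

{\bf Notation:} We set
$\db{D,x_1\otimes\dots\otimes x_m}_L=\db{D,x_1}\otimes x_2\otimes\dots\otimes x_m$.
Whenever two elements of $\LL$ are called $D$ and $\Delta$, we write
$$\db{D,\Delta}_l=X\otimes c\in\LL\otimes A .$$

\begin{definition}(\cite{VdB2}, \cite{Chemla})
$\LL$ is a double Lie algebroid if, for all $a,b,y\in A$ and
$D,\Delta,\Theta\in\LL$:
\begin{itemize}
\item[(L1)] $D(ab)=D(a)b+aD(b)$ and $(aDb)(y)=D(y)'b\otimes aD(y)''$;
\item[(L2)] $\db{D,\Delta}=-\db{\Delta,D}^\circ$;
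\item[(L3)] $\db{D,a\Delta}=a\db{D,\Delta}+D(a)\cdot\Delta$ and
$\db{D,\Delta a}=\db{D,\Delta}a+\Delta\cdot D(a)$;
\item[(L4)] $(D\otimes\id)\Delta(a)-(\id\otimes\Delta)D(a)
=X(a)'\otimes c\otimes X(a)''$;
\item[(L5)] $\db{D,\db{\Delta,\Theta}}_L+\tau\db{\Delta,\db{\Theta,D}}_L
+\tau^2\db{\Theta,\db{D,\Delta}}_L=0$.
\end{itemize}
\end{definition}

\begin{remark}
(L1) says that the anchor is a bimodule map $\LL\to\Der(A)$. (L4) says that it
preserves $\db{-,-}_l$, and hence, by (L2), the whole bracket. The version
relative to a base algebra $B$ is included, since $\Der_B(A)\subset\Der(A)$.
\end{remark}

{\bf Cochains.}
Put $C^n=\Hom_k(\LL^{\otimes n},A^{\otimes n+1})$. We number the factors of a
value of $\psi\in C^n$ from $0$:
$$\psi(D_1,\dots,D_n)=a_0\otimes a_1\otimes\dots\otimes a_n .$$
The space $C=\bigoplus_{n\geq0}C^n$ is a graded algebra. For $\psi\in C^p$ and
$\chi\in C^q$, the product $\psi\chi$ evaluates $\psi$ on the first $p$ arguments
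and $\chi$ on the last $q$, and multiplies the results by the rule
$$(a_0\otimes\dots\otimes a_p)(b_0\otimes\dots\otimes b_q)
=a_0\otimes\dots\otimes a_pb_0\otimes\dots\otimes b_q .$$
Call $\psi$ \emph{tensorial} if, for each $j$, replacing $D_j$ by $aD_jb$ replaces
$a_{j-1}\otimes a_j$ by $a_{j-1}b\otimes aa_j$. The tensorial elements of $C^1$
form the dual bimodule $\LL^*$. The inclusions $A=C^0$ and $\LL^*\subset C^1$
extend to an algebra morphism $T_A(\LL^*)\to C$.

If $\LL$ is a finitely generated projective bimodule, this morphism identifies
$T_A(\LL^*)$ with the tensorial cochains (\cite{VdB1}). Indeed, the analogous map
from $M_1^*\otimes_A\dots\otimes_AM_n^*$ to the tensorial maps on
$M_1\otimes\dots\otimes M_n$ is natural and additive in each bimodule $M_j$. When
all the $M_j$ are free of rank one, evaluation on the generators turns it into
the identity of $A^{\otimes n+1}$.

\section{Double Lie algebroids and associative algebras}

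Let $\LL$ be a double Lie algebroid. We regard $H=\LL\otimes A^\vee$ as the space
of finite rank linear maps $A\to\LL$, the element $D\otimes\xi$ being
$a\mapsto\xi(a)D$.

For $D,x\in\LL$, put $D(x)=\db{D,x}_l\in\LL\otimes A$, so that $D(x)$ is now
defined both for $x\in A$ and for $x\in\LL$. The formula
$$R_{D\otimes\xi}(x)=(\id\otimes\xi)D(x)$$
attaches linearly to each $u\in H$ an endomorphism of $A$ and an endomorphism of
$\LL$, both denoted $R_u$. We define
$$u*v=R_u\circ v+u\circ R_v .$$
For $u=D\otimes\xi$ and $v=\Delta\otimes\eta$, the two summands are the following
elements of $H$:
\begin{equation}\label{summands}
R_u\circ v=\xi(c)\,X\otimes\eta,\qquad
u\circ R_v=D\otimes\big((\xi\otimes\eta)\circ\Delta\big).
\end{equation}

\begin{proposition}\label{algebra}
One has $R_uR_v=R_{u*v}$ on $A$ and on $\LL$, and the product $*$ is associative.
\end{proposition}

\begin{proof}
For $x$ in $A$ or in $\LL$, one has
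\begin{equation}\label{jacobi}
(D\otimes\id)\Delta(x)=X(x)'\otimes c\otimes X(x)''+(\id\otimes\Delta)D(x).
\end{equation}
For $x\in A$, this is (L4). For $x\in\LL$, it is the component in
$\LL\otimes A\otimes A$ of (L5) with $\Theta=x$. Indeed, the first term of (L5)
contributes $(D\otimes\id)\Delta(x)$. Since $\db{x,Y}_r=-Y(x)''\otimes Y(x)'$ for
$Y\in\LL$, the other two contribute
$$-\tau\big(\Delta(D(x)'')\otimes D(x)'\big)\quad\text{and}\quad
-\tau^2\big(X(x)''\otimes X(x)'\otimes c\big),$$
whose sum is minus the right hand side of \eqref{jacobi}.

Apply $\id\otimes\xi\otimes\eta$ to \eqref{jacobi}. By \eqref{summands}, the
result is $R_uR_v=R_{R_u\circ v}+R_{u\circ R_v}=R_{u*v}$. Consequently
\[
(u*v)*w=R_uR_v\circ w+R_u\circ v\circ R_w+u\circ R_vR_w=u*(v*w).\qedhere
\]
\end{proof}

\begin{example}\label{point}
If $A=k$, the anchor vanishes, $H=\LL$ and $D*\Delta=\db{D,\Delta}_l$. This is
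the associative algebra found in \cite{Chemla} in that case.
\end{example}

\section{Differential calculus}

{\bf The differential.}
For $\psi\in C^n$, define $\partial_i\psi$ and $\beta_i\psi$ in $C^{n+1}$ by their
values on $(D_1,\dots,D_{n+1})$:
\begin{itemize}
\item $\partial_i\psi$, for $0\leq i\leq n$: apply $D_{i+1}$ to the factor $a_i$
of $\psi(D_1,\dots,D_i,D_{i+2},\dots,D_{n+1})$;
\item $\beta_i\psi$, for $1\leq i\leq n$: write $\db{D_i,D_{i+1}}_l=X\otimes c$
and insert $c$ as a new factor between the factors $a_{i-1}$ and $a_i$ of
$\psi(D_1,\dots,D_{i-1},X,D_{i+2},\dots,D_{n+1})$.
\end{itemize}
In this notation, Chemla's formula is
\begin{equation}\label{d}
\underline d_\LL\psi=\partial_0\psi+\sum_{i=1}^n(-1)^i(\partial_i+\beta_i)\psi .
\end{equation}
In degrees $0$ and $1$, it reads
\begin{equation}\label{low}
\begin{aligned}
\underline d_\LL a\,(D)&=D(a),\\
\underline d_\LL\lambda\,(D,\Delta)&=(D\otimes\id)\lambda(\Delta)
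-(\id\otimes\Delta)\lambda(D)-\lambda(X)'\otimes c\otimes\lambda(X)''.
\end{aligned}
\end{equation}

\begin{theorem}\label{main}{\rm(\cite[section 5]{Chemla})}
Let $\LL$ be a double Lie algebroid that is finitely generated and projective as
an $A$-bimodule. There is a unique degree one derivation $\underline d_\LL$ of
$T_A(\LL^*)$ given by \eqref{low} on $A$ and $\LL^*$. It is given by \eqref{d} in
every degree, and $\underline d_\LL\circ\underline d_\LL=0$.
\end{theorem}

\begin{proof}
Uniqueness holds because $A$ and $\LL^*$ generate $T_A(\LL^*)$. We take \eqref{d}
as the definition of $\underline d_\LL$ on the whole of $C$.

\smallskip
{\it The square is zero.}
For $\psi\in C^n$, define $\widehat\psi:H^{\otimes n}\to A$ by
$$\widehat\psi(u_1,\dots,u_n)
=(\id\otimes\xi_1\otimes\dots\otimes\xi_n)\,\psi(D_1,\dots,D_n),
\qquad u_j=D_j\otimes\xi_j .$$
The map $\psi\mapsto\widehat\psi$ is injective, since products of linear forms
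separate tensors. For $i\geq1$, the form $\xi_i\otimes\xi_{i+1}$ is evaluated on
$D_{i+1}(a_i)$ in $\widehat{\partial_i\psi}$, and on $c\otimes a_i$ in
$\widehat{\beta_i\psi}$. So, by the definition of $R$ and by \eqref{summands},
\begin{equation}\label{faces}
\begin{aligned}
\widehat{\partial_0\psi}(u_1,\dots,u_{n+1})
&=R_{u_1}\widehat\psi(u_2,\dots,u_{n+1}),\\
\widehat{\partial_i\psi}(u_1,\dots,u_{n+1})
&=\widehat\psi(u_1,\dots,u_i\circ R_{u_{i+1}},\dots,u_{n+1}),\\
\widehat{\beta_i\psi}(u_1,\dots,u_{n+1})
&=\widehat\psi(u_1,\dots,R_{u_i}\circ u_{i+1},\dots,u_{n+1}).
\end{aligned}
\end{equation}
Hence $\widehat{\underline d_\LL\psi}=\delta\widehat\psi$, where
$\delta=\sum_{i=0}^n(-1)^i\delta_i$ and
$$\begin{aligned}
\delta_0f(u_1,\dots,u_{n+1})&=R_{u_1}f(u_2,\dots,u_{n+1}),\\
\delta_if(u_1,\dots,u_{n+1})&=f(u_1,\dots,u_i*u_{i+1},\dots,u_{n+1})
\qquad(1\leq i\leq n).
\end{aligned}$$
This is the Hochschild differential of $H$ with coefficients in $A$, on which $H$
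acts by $R$ on the left and by zero on the right. Its square is zero for the usual
reason: $\delta_j\delta_i=\delta_i\delta_{j-1}$ for $i<j$, which is trivial if
$j>i+1$ and is proposition \ref{algebra} if $j=i+1$. Therefore
$\underline d_\LL\circ\underline d_\LL=0$.

\smallskip
The two remaining verifications show that the formula does define a derivation of
$T_A(\LL^*)$. They are left implicit in \cite{Chemla}.

\smallskip
{\it It is a derivation of $C$.}
Let $\psi\in C^p$ and $\chi\in C^q$. The Leibniz rule (L1), applied to the factor
$a_pb_0$, gives $\partial_p(\psi\chi)=(\partial_p\psi)\chi+\psi\,\partial_0\chi$.
Every other $\partial_i$, and every $\beta_i$, acts on $\psi$ alone if $i\leq p$,
and on $\chi$ alone, with index $i-p$, if $i>p$. Thus
$\underline d_\LL(\psi\chi)
=(\underline d_\LL\psi)\chi+(-1)^p\psi\,\underline d_\LL\chi$.

\smallskip
{\it It preserves $T_A(\LL^*)$.}
It suffices to check this on generators. By (L1), $\underline d_\LL a\in\LL^*$.
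Now let $\lambda\in\LL^*$. Axioms (L2) and (L3) give
$$\begin{aligned}
\db{Da,b\Delta}_l&=bXa\otimes c,\\
\db{D,\Delta a}_l&=X\otimes ca+\Delta\cdot D(a)'\otimes D(a)'',\\
\db{aD,\Delta}_l&=X\otimes ac-\Delta(a)''\cdot D\otimes\Delta(a)'.
\end{aligned}$$
Under these three substitutions, each term of $\underline d_\LL\lambda$ in
\eqref{low} transforms tensorially, up to the following extra terms. For
$(D,\Delta a)$, the first and third terms produce
$\lambda(\Delta)'D(a)\otimes\lambda(\Delta)''$ with opposite signs. For
$(aD,\Delta)$, the second and third produce
$\lambda(D)'\otimes\Delta(a)\lambda(D)''$ with opposite signs. So
$\underline d_\LL\lambda$ is tensorial.
\end{proof}

\medskip
{\bf The differential modulo commutators.}
A derivation preserves the span of the graded commutators, so $\underline d_\LL$
induces a differential $d_\LL$ on
$$DR^\bullet(\LL)=T_A(\LL^*)/[T_A(\LL^*),T_A(\LL^*)].$$
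For $n\geq1$, put $K^n=\Hom_k(\LL^{\otimes n},A^{\otimes n})$ and define operators
on $K^n$ by
$$t\varphi(D_1,\dots,D_n)=(-1)^{n-1}\tau\varphi(D_2,\dots,D_n,D_1),
\qquad N=1+t+\dots+t^{n-1}.$$
Then $t^n=1$ and $Nt=N$. Let $\Phi:C^n\to K^n$ be composition with
$$a_0\otimes\dots\otimes a_n\mapsto a_na_0\otimes a_1\otimes\dots\otimes a_{n-1}.$$
Following \cite{VdB1}, Chemla represents the class of $\psi$ in $DR^n(\LL)$ by its
$n$-bracket $\mu(\psi)=N\Phi\psi$. Computing $d_\LL$ therefore means expressing
$\mu(\underline d_\LL\psi)$ in terms of $\mu(\psi)$. In degree $0$, the
definitions give $\mu(\underline d_\LL a)(D)=D(a)''D(a)'$.

\begin{theorem}\label{cyclic}{\rm(\cite[section 5]{Chemla})}
Let $\psi\in T_A(\LL^*)$ be of degree $n\geq1$ and let $\varphi=\mu(\psi)$. Then,
with indices read modulo $n+1$,
\begin{align*}
\mu(\underline d_\LL\psi)(D_1,\dots,D_{n+1})
&=\sum_{i=1}^{n+1}(-1)^{n(i-1)}\tau^{i-1}
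\db{D_i,\varphi(D_{i+1},\dots,D_{i-1})}_L\\
&\quad+\sum_{i=1}^{n+1}(-1)^{n(i+1)}\tau^{i}
\varphi\big(D_{i+1},\dots,D_{i-2},\db{D_{i-1},D_i}\big)_L,
\end{align*}
where $\varphi(\dots,\db{D,\Delta})_L$ stands for $\varphi(\dots,X)\otimes c$.
\end{theorem}

\begin{proof}
The right hand side is $NP+(-1)^nNQ$, where
$$\begin{aligned}
P(D_1,\dots,D_{n+1})&=\db{D_1,\varphi(D_2,\dots,D_{n+1})}_L,\\
Q(D_1,\dots,D_{n+1})&=\varphi(D_1,\dots,D_{n-1},\db{D_n,D_{n+1}})_L .
\end{aligned}$$
We identify each $F\in K^m$ with the linear form on $H^{\otimes m}$ given by
$$F(u_1,\dots,u_m)
=(\xi_m\otimes\xi_1\otimes\dots\otimes\xi_{m-1})\,F(D_1,\dots,D_m),
\qquad u_j=D_j\otimes\xi_j,$$
which determines $F$. The operator $t$ becomes
$tF(u_1,\dots,u_m)=(-1)^{m-1}F(u_2,\dots,u_m,u_1)$. This formula, like that of
$\delta_i$ for $i\geq1$, makes sense for any linear form on $H^{\otimes m}$.

Let $F=\Phi\psi$ and $G=\Phi\partial_0\psi$. One has
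$$F(u_1,\dots,u_n)=\xi_1(a_1)\cdots\xi_{n-1}(a_{n-1})\,\xi_n(a_na_0).$$
The last two lines of \eqref{faces} therefore remain true with $\Phi$ in place of
the hat, except for $\partial_n$, the only one of these operators that acts on
$a_n$. For that one, the rule
$D_{n+1}(a_na_0)=D_{n+1}(a_n)a_0+a_nD_{n+1}(a_0)$ gives
$$F(u_1,\dots,u_{n-1},u_n\circ R_{u_{n+1}})
=\Phi\partial_n\psi\,(u_1,\dots,u_{n+1})+G(u_{n+1},u_1,\dots,u_n).$$
Summing as in \eqref{d}, we get
\begin{equation}\label{closed}
\Phi\,\underline d_\LL\psi=\sum_{i=1}^n(-1)^i\delta_iF+(1-t^{-1})G .
\end{equation}
On $n$-linear forms, the definitions give $t\delta_i=-\delta_{i+1}t$ for
$1\leq i<n$. As $Nt=N$, it follows that
$(-1)^iN\delta_i=(-1)^nN\delta_nt^{n-i}$. Applying $N$ to \eqref{closed} thus
yields
\begin{equation}\label{connes}
\mu(\underline d_\LL\psi)=(-1)^nN\delta_nNF=(-1)^nN\delta_n\varphi .
\end{equation}
Finally, by \eqref{summands}, the two summands of $u_n*u_{n+1}$ give
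$$\begin{aligned}
\varphi(u_1,\dots,u_{n-1},R_{u_n}\circ u_{n+1})&=Q(u_1,\dots,u_{n+1}),\\
\varphi(u_1,\dots,u_{n-1},u_n\circ R_{u_{n+1}})&=P(u_{n+1},u_1,\dots,u_n).
\end{aligned}$$
So $\delta_n\varphi=Q+(-1)^nt^{-1}P$, and \eqref{connes} equals $NP+(-1)^nNQ$.
\end{proof}

\begin{remarks}
1) The passage from \eqref{closed} to \eqref{connes} is the standard calculation
with the norm operator of cyclic homology (\cite[section 2.1]{Loday}). Since
$t\varphi=\varphi$, the right hand side of \eqref{connes} takes the value
$$\sum_{i=1}^n(-1)^i\varphi(u_1,\dots,u_i*u_{i+1},\dots,u_{n+1})
+(-1)^{n+1}\varphi(u_{n+1}*u_1,u_2,\dots,u_n).$$
Thus $d_\LL=-b$ in positive degrees, where $b$ is Connes' differential on the
cyclic cochains of $H$. For $A=k$ (example \ref{point}), this is Chemla's
observation.

2) The smoothness of $A$, a standing assumption in \cite{Chemla}, was not used.
The hypothesis on the bimodule $\LL$ served only to identify $T_A(\LL^*)$ with the
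tensorial cochains. For every double Lie algebroid, our proofs show that
$(C,\underline d_\LL)$ is a differential graded algebra and that the formula of
theorem \ref{cyclic} holds for all $\psi\in C^n$.

3) Let $A$ be smooth over $k$ and $\LL=\Der(A)$. Biduality identifies
$\Omega^1_A$ with $\LL^*$, and $da$ with $\underline d_\LL a$. The algebra
$T_A(\Omega^1_A)$ is generated by the elements $a$ and $da$, and
$\underline d_\LL(da)=0$ by theorem \ref{main}. So $\underline d_\LL$ is the
universal differential and $DR^\bullet(\LL)$ is the Karoubi--de Rham complex.

4) Let $A$ be a smooth double Poisson algebra and $\LL=\Omega^1_A$. A separate
proposition of \cite{Chemla}, which we neither use nor reprove above, compares
$d_\LL$ with the differential of \cite{PV}. Combined with 1), it embeds the double
Poisson complex, in positive degrees and up to signs, into the cyclic complex of
the algebra $\Omega^1_A\otimes A^\vee$.
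\end{remarks}

\end{document}
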